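\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ppdim}{ppdim}
\newcommand{\Kb}{\mathrm{K}_{\mathrm{b}}}
\newcommand{\Kbac}{\mathrm{K}_{\mathrm{b,ac}}}
\newcommand{\Db}{\mathrm{D}_{\mathrm{b}}}
\newcommand{\pperm}{p\textrm{-}\mathsf{perm}(G;k)}
\newcommand{\sminus}{\smallsetminus}

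\title{Finite permutation resolutions by induction on vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Balmer and Gallauer that modular representations of finite groups have finite $p$-permutation resolutions. The argument takes place in the module category and bounds the length of the resolutions by twice the square of the group order.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

\emph{We fix a finite group~$G$ and an arbitrary field~$k$ of characteristic~$p>0$. Modules are finite dimensional over~$k$.}

\medbreak

A permutation $kG$-module is one with a $G$-stable basis, and a \emph{$p$-permutation module} is a direct summand of such a module. Only finitely many indecomposables arise in this way. Balmer and Gallauer~\cite{BG} discovered that they nevertheless suffice to resolve every module in finitely many steps. We reprove their theorem, and the proof comes with a bound.

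\begin{Thm}
\label{Thm:resol-intro}
Let $S$ be a Sylow $p$-subgroup of~$G$. For every $kG$-module~$M$ there is an exact sequence
\[
0\to P_d\to\cdots\to P_1\to P_0\to M\to 0
\]
in which the $P_i$ are $p$-permutation modules and $d\le 2\,|G|\,|S|$. When $G$ is a $p$-group, the $P_i$ are permutation modules.
\end{Thm}

A resolution of $M\oplus X$, for some complement~$X$, had been obtained earlier by Balmer and Benson~\cite{BB}. A derived version up to direct summands is due to Rouquier (see~\cite[Theorem~1.4]{BG}), and G\'omez and Pol~\cite{GP} have since extended the result up to summands to a class of infinite groups. The remaining difficulty is to get rid of~$X$. In~\cite{BG} this is done by showing that the complexes with suitably good resolutions form a dense triangulated subcategory of the derived category. Thomason's classification of such subcategories~\cite{Thomason} turns the problem into one about Grothendieck groups, which is then solved with the modular form of Brauer's induction theorem and the normal basis theorem.

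None of these tools is needed below. The idea is to choose a complement~$X$ that is smaller than~$M$, in the sense of vertices, so that it can be removed by induction. There are two steps.
\begin{enumerate}[\rm(1)]
\item If $X$ has a finite $p$-permutation resolution and $M\oplus X$ is \emph{filtered} by $p$-permutation modules, then $M$ has a finite $p$-permutation resolution (Proposition~\ref{Prop:cancel}).
\item If $M$ is indecomposable with vertex~$Q$, then $M\oplus X$ is filtered by $p$-permutation modules for some~$X$ whose indecomposable summands have smaller vertices (Proposition~\ref{Prop:complement}).
\end{enumerate}
Step~(1) uses one Koszul complex. The observation behind step~(2) is that the Green correspondent of~$M$ over $N_G(Q)$ is filtered by projective $k(N_G(Q)/Q)$-modules, and these are $p$-permutation. We prove the little that we need of the Green correspondence, so the deepest result quoted in the proof of Theorem~\ref{Thm:resol-intro} is the Krull--Schmidt theorem.

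The main result of~\cite{BG} has a second, derived half (see Theorem~5.13 there). It follows from the first by truncating a projective resolution.

\begin{Thm}
\label{Thm:derived-intro}
The canonical functor
\[
\frac{\Kb(\pperm)}{\Kbac(\pperm)}\longrightarrow\Db(kG)
\]
is an equivalence. In particular, its source is idempotent-complete.
\end{Thm}

We do not treat the further results of~\cite{BG} over general noetherian coefficient rings, where Krull--Schmidt is unavailable.

\medbreak

Several ingredients are borrowed. The Koszul complex of Lemma~\ref{Lem:Koszul} is the one used in~\cite[Example~3.7 and Corollary~3.16]{BG}. The rotation of short exact sequences and the removal of projective summands in Section~\ref{sec:filtrations} appear in~\cite[Remark~4 and Proposition~5]{BB}. Lemma~\ref{Lem:Green} is part of Green's correspondence~\cite{Green}, with essentially its textbook proof; see~\cite[\S\,11]{Alperin}. Using that correspondence to prove induction theorems of Brauer type is an idea of Alperin, developed by Sin~\cite{Sin}. The contribution of this note is to combine it with the filtration of Lemma~\ref{Lem:layers} so as to produce resolutions directly.

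The least possible value of~$d$ that works for all~$M$ was introduced by Walsh~\cite{Walsh}, who showed that it is $p-2$ for the cyclic group of order~$p$. Harman~\cite{Harman} showed that it is~$2$ for the Klein four-group when $p=2$. Our bound is far from these values, but we know of no earlier explicit bound that applies to every finite group.

\subsection*{Notation and convention}

Tensor products without subscript are taken over~$k$ and carry the diagonal action. We write $k(A)$ for the permutation module on a finite $G$-set~$A$, and $\pperm$ for the category of $p$-permutation $kG$-modules. The $p$-permutation modules include the projectives and are stable under direct sums, direct summands, tensor products and induction. `Summand' always means `isomorphic to a direct summand'.

Complexes are indexed homologically. The symbols $\Kb$ and $\Kbac$ denote the bounded homotopy category and its subcategory of acyclic complexes, and $\Db(kG)$ is the bounded derived category of $kG$-modules.


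\section{From filtrations to resolutions}
\label{sec:filtrations}

\emph{In this section $G$ is non-trivial, of order~$n$.}

\begin{Rec}
\label{Rec:ppdim}
Following~\cite{Walsh}, let $\ppdim(M)$ be the least length~$d$ of a $p$-permutation resolution $0\to P_d\to\cdots\to P_0\to M\to 0$, or $\infty$ if there is no finite one. We use four evident rules.
\begin{enumerate}[\rm(a)]
\item
\label{it:sum}
$\ppdim(M\oplus M')\le\max\{\ppdim(M),\ppdim(M')\}$.
\item
\label{it:tensor}
$\ppdim(M\otimes M')\le\ppdim(M)+\ppdim(M')$.
\item
\label{it:splice}
If $K$ is a submodule of a $p$-permutation module~$P$, then we have $\ppdim(P/K)\le\ppdim(K)+1$.
\item
\label{it:proj}
If $F$ is projective, then $\ppdim(M)\le\ppdim(M\oplus F)$.
\end{enumerate}
For the first three, take direct sums of resolutions, tensor them, or splice. For~\eqref{it:proj}, let $P_\bullet$ resolve $M\oplus F$. The surjection $P_0\to F$ splits, so its kernel is $p$-permutation. Replacing $P_0$ by this kernel gives a resolution of~$M$.
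\end{Rec}

\begin{Lem}
\label{Lem:Koszul}
The kernel~$I$ of the augmentation $\epsilon\colon kG\to k$ satisfies $\ppdim(I)\le n-2$.
\end{Lem}

\begin{proof}
Let $\Lambda^s$ be the $s$-th exterior power of~$kG$ over~$k$. The Koszul differential
\[
\partial(v_1\wedge\cdots\wedge v_s)=\sum_{j=1}^s(-1)^{j-1}\epsilon(v_j)\,v_1\wedge\cdots\wedge\widehat{v_j}\wedge\cdots\wedge v_s
\]
is $G$-equivariant. The resulting complex is exact, because any $e\in G$ satisfies $\partial(e\wedge x)+e\wedge\partial(x)=x$. As $\partial\colon\Lambda^1\to\Lambda^0$ is~$\epsilon$, we get a resolution
\[
0\to\Lambda^n\to\cdots\to\Lambda^2\to I\to 0.
\]
It remains to see that $\Lambda^s$ is $p$-permutation for $2\le s\le n$. The wedges of $s$ distinct elements of~$G$ form a finite $G$-stable subset $A\subseteq\Lambda^s$, which consists of the vectors of a basis and their negatives. If $p=2$, then $A$ is a basis. If $p$ is odd, the map $k(A)\to\Lambda^s$, $[a]\mapsto a$, has the equivariant section $a\mapsto\frac12([a]-[-a])$.
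\end{proof}

\begin{Lem}
\label{Lem:extension}
If $P$ is a $p$-permutation submodule of a $kG$-module~$B$, then $\ppdim(B)\le\ppdim(B/P)+n-1$.
\end{Lem}

\begin{proof}
Put $C=B/P$. Since $kG\otimes C$ is free, the surjection $\epsilon\otimes1\colon kG\otimes C\to C$ lifts to a map $f\colon kG\otimes C\to B$. Together with the inclusion of~$P$, it gives a surjection $P\oplus(kG\otimes C)\to B$ with kernel $\{(-f(x),x)\mid x\in I\otimes C\}$. Thus we have an exact sequence
\[
0\to I\otimes C\to P\oplus(kG\otimes C)\to B\to 0
\]
whose middle term is $p$-permutation. Rules~\eqref{it:splice} and~\eqref{it:tensor} and Lemma~\ref{Lem:Koszul} give $\ppdim(B)\le 1+(n-2)+\ppdim(C)$.
\end{proof}

\begin{Def}
A \emph{$p$-permutation filtration of length~$\ell$} of a module~$A$ is a chain of submodules $0=A_0\subseteq A_1\subseteq\cdots\subseteq A_\ell=A$ in which every $A_i/A_{i-1}$ is $p$-permutation (possibly zero).
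\end{Def}

\begin{Prop}
\label{Prop:cancel}
If $M\oplus X$ has a $p$-permutation filtration of length~$\ell$, then
\[
\ppdim(M)\le\ppdim(X)+1+\ell\,(n-1).
\]
\end{Prop}

\begin{proof}
Embed $X$ in a free module~$F$, for instance in $kG\otimes X$ by $x\mapsto\sum_{g\in G}g\otimes x$. The filtration $(A_i)$ of $M\oplus X$ then lies inside $B=M\oplus F$, and $B/A_\ell\simeq F/X$. Apply Lemma~\ref{Lem:extension} to $A_i/A_{i-1}\subseteq B/A_{i-1}$ for $i=1,\ldots,\ell$. This gives
\[
\ppdim(M\oplus F)\le\ppdim(F/X)+\ell\,(n-1),
\]
and we conclude by rules~\eqref{it:proj} and~\eqref{it:splice}.
\end{proof}


\section{Complements with smaller vertices}
\label{sec:complements}

\emph{In this section $Q$ is a $p$-subgroup of~$G$ and $N=N_G(Q)$ is its normalizer.}

\begin{Rec}
\label{Rec:relative}
A $kG$-module~$V$ is \emph{$Q$-projective} if it is a summand of $\Ind_Q^G U$ for some $kQ$-module~$U$. In that case $V$ is a summand of $\Ind_Q^G\Res^G_Q V$. Indeed, by adjunction a split surjection $\Ind_Q^GU\to V$ factors through the counit $\Ind_Q^G\Res^G_QV\to V$, which is therefore split as well. If $Q$ is a Sylow $p$-subgroup, every $V$ is $Q$-projective, since $v\mapsto[G:Q]^{-1}\sum_{gQ\in G/Q}g\otimes g^{-1}v$ splits the counit.
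\end{Rec}

\begin{Def}
A module over $kG$ or over~$kQ$ is \emph{$Q$-small} if it is a summand of a finite direct sum of modules induced from proper subgroups of~$Q$. Note that $\Ind_Q^G$ preserves $Q$-small modules.
\end{Def}

\begin{Lem}
\label{Lem:layers}
Let $U$ be a $kQ$-module. Every summand~$L$ of $\Ind_Q^NU$ has a $p$-permutation filtration of length~$|Q|$.
\end{Lem}

\begin{proof}
Let $J$ be the augmentation ideal of~$kQ$. It is nilpotent since $Q$ is a $p$-group, so $J^{|Q|}=0$ for dimension reasons. As $N$ normalizes~$J$, the $J^iL$ form a filtration of~$L$ by $kN$-submodules, of length~$|Q|$. For the same reason, $W=\Ind_Q^NU$ satisfies $J^iW=\bigoplus_{gQ\in N/Q}g\otimes J^iU$, and hence
\[
J^iW/J^{i+1}W\simeq\Ind_Q^N(J^iU/J^{i+1}U).
\]
Since $Q$ acts trivially on $J^iU/J^{i+1}U$, this is a direct sum of copies of~$k(N/Q)$. Its summand $J^iL/J^{i+1}L$ is therefore $p$-permutation.
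\end{proof}

\begin{Lem}[Green]
\label{Lem:Green}
Let $U$ be a $kQ$-module and $L$ an indecomposable summand of $\Ind_Q^NU$. If $\Ind_N^GL\simeq M\oplus X$, then $M$ or $X$ is $Q$-small.
\end{Lem}

\begin{proof}
Splitting $G$ into $N$ and $G\sminus N$ gives
\[
\Res^G_NM\oplus\Res^G_NX\simeq L\oplus L',
\qquad\text{where }L'=k(G\sminus N)\otimes_{kN}L.
\]
The module $L'$ is a summand of
\[
k(G\sminus N)\otimes_{kQ}U=\bigoplus_{gQ\subseteq G\sminus N}g\otimes U.
\]
The group $Q$ permutes the terms on the right. The stabilizer of the term indexed by~$gQ$ is $Q\cap gQg^{-1}$, a proper subgroup of~$Q$ because $g\notin N$. So $\Res^N_QL'$ is $Q$-small.

By Krull--Schmidt, the indecomposable~$L$ is a summand of the restriction of one of $M$ and~$X$, and the other one, say~$V$, restricts to a summand of~$L'$. Hence $\Res^G_QV$ is $Q$-small. But $V$ is a summand of $\Ind_Q^GU$, and so of $\Ind_Q^G\Res^G_QV$ by Recollection~\ref{Rec:relative}. Thus $V$ is $Q$-small.
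\end{proof}

\begin{Prop}
\label{Prop:complement}
Let $M$ be an indecomposable $Q$-projective $kG$-module that is not $Q$-small. Then $M\oplus X$ has a $p$-permutation filtration of length~$|Q|$ for some $Q$-small $kG$-module~$X$.
\end{Prop}

\begin{proof}
Say $M$ is a summand of $\Ind_Q^GU\simeq\Ind_N^G\Ind_Q^NU$. By Krull--Schmidt, there are an indecomposable summand~$L$ of $\Ind_Q^NU$ and a $kG$-module~$X$ with $\Ind_N^GL\simeq M\oplus X$. Lemma~\ref{Lem:Green} shows that $X$ is $Q$-small. Inducing the filtration of Lemma~\ref{Lem:layers} from $N$ to~$G$ gives the required filtration of $M\oplus X$.
\end{proof}


\section{Resolutions of modules and complexes}
\label{sec:resolutions}

The two propositions fit together into a single induction.

\begin{Thm}
\label{Thm:bound}
Let $Q$ be a $p$-subgroup of~$G$. Every $Q$-projective $kG$-module~$M$ satisfies $\ppdim(M)\le 2\,|G|\,|Q|$.
\end{Thm}

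\begin{proof}
We use induction on~$|Q|$. If $Q=1$, then $M$ is projective. So let $Q\neq1$ and put $n=|G|$. By Krull--Schmidt, each indecomposable summand of a $Q$-small $kG$-module~$X$ is $Q'$-projective for some proper subgroup $Q'<Q$. Since $2\,|Q'|\le|Q|$, the induction hypothesis and Recollection~\ref{Rec:ppdim}\,\eqref{it:sum} give
\[
\ppdim(X)\le n\,|Q|\qquad\text{for every $Q$-small }X.
\]
We may therefore assume that $M$ is indecomposable and not $Q$-small. Choose $X$ as in Proposition~\ref{Prop:complement}. Then Proposition~\ref{Prop:cancel} yields
\[
\ppdim(M)\le n\,|Q|+1+|Q|\,(n-1)\le 2\,n\,|Q|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:resol-intro}]
Every module is $S$-projective (Recollection~\ref{Rec:relative}), so Theorem~\ref{Thm:bound} provides the resolution. If $G$ is a $p$-group, every non-zero module has a non-zero fixed vector. As the fixed points of $k(G/H)$ form a line, this module is indecomposable for every $H\le G$. By Krull--Schmidt, summands of permutation modules are then permutation modules.
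\end{proof}

\begin{Rem}
Taking alternating sums in Theorem~\ref{Thm:resol-intro} shows that the classes of $p$-permutation modules generate the Grothendieck group $\mathrm{G}_0(kG)$, over any field~$k$. This is~\cite[Proposition~5.9]{BG}, attributed there to Boltje and Bouc. It is the step for which~\cite{BG} invokes Brauer's theorem, and here it is a consequence rather than an input.
\end{Rem}

We now pass from modules to complexes.

\begin{Cor}
\label{Cor:complexes}
Let $Y$ be a bounded complex of $kG$-modules and $m$ an integer. There is a quasi-isomorphism $P\to Y$, where $P$ is a bounded complex of $p$-permutation modules and $P_i$ is projective for all $i\le m$.
\end{Cor}

\begin{proof}
Enlarge $m$ so that $Y_i=0$ for $i\ge m$. Choose a quasi-isomorphism $F\to Y$ from a complex of projective modules with $F_i=0$ for $i\ll0$. Let $R_\bullet$ be a finite $p$-permutation resolution of $\Ker(F_m\to F_{m-1})$, and splice:
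\[
P=(\cdots\to R_1\to R_0\to F_m\to F_{m-1}\to\cdots).
\]
This complex is bounded, is exact in degrees~$\ge m$, and has the same homology as~$F$ in degrees~$<m$. The maps $F_i\to Y_i$ for $i<m$, extended by zero, define a quasi-isomorphism $P\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:derived-intro}]
The functor is essentially surjective by Corollary~\ref{Cor:complexes}. Let $P$ and $P'$ be bounded complexes of $p$-permutation modules. By the calculus of fractions,
\[
\Hom_{\Db(kG)}(P,P')=\varinjlim_{Y\to P}\Hom_{\Kb}(Y,P'),
\]
where $Y\to P$ runs over the quasi-isomorphisms from bounded complexes of $kG$-modules. Morphisms in the Verdier quotient are given by the same filtered colimit, restricted to those~$Y$ that consist of $p$-permutation modules. Such $Y$ are cofinal by Corollary~\ref{Cor:complexes}, so the functor is fully faithful. The last assertion holds because the bounded derived category of an abelian category is idempotent-complete~\cite[\S\,2]{BS}.
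\end{proof}


\end{document}
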